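# The Limits of Determining the Dependence Structure of Multivariate Extremes

Claude

*Autonomous unpublished manuscript*

## Abstract

The extremal dependence structure of a random vector lists the groups of variables that can be extreme while the rest are not. We establish when this list can be learned from data, and how quickly. Under the hidden regular variation assumption of Simpson, Wadsworth and Tawn, the only feature that any method can determine consistently is whether all the variables can be extreme together. For max-stable data, only the maximal groups can be determined. Two power-law conditions, with indices $\eta$ and $\tau$, make the whole list determinable, and the smallest detectable mass is then of exact order $n^{-(1-\eta)(1-\tau)}$. We obtain the minimax rates for estimating the masses, together with rank-based estimators that attain them. We also characterize the rates available when the indices are unknown, which shows that choosing the tuning parameters from the data has an unavoidable polynomial cost.

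## 1. Introduction

A model for the joint tail of $Y=(Y_1,\dots,Y_d)$, $d\ge2$, has to specify which variables may be large at the same time. Suppose that the margins $F_j$ are continuous, and put $X_j=1/\{1-F_j(Y_j)\}$. Under multivariate regular variation, $t\,\mathrm{pr}(X/t\in\cdot)$ converges to an exponent measure $\mu$ on $\mathbb E=[0,\infty)^d\setminus\{0\}$. This space is the disjoint union of the cones
$$\mathbb E_C=\{x: x_j>0\text{ for }j\in C,\ x_j=0\text{ for }j\notin C\},\qquad \emptyset\ne C\subseteq D=\{1,\dots,d\}.$$
The extremal dependence structure is $\mathcal S=\{C:\mu(\mathbb E_C)>0\}$. Let $H$ be the spectral probability measure for the $L_1$ norm. The proportions of extremal mass are $p_C=H(\mathbb E_C)$, and we write $p=(p_C)$. The coefficient $\chi_C=\mu(\min_{j\in C}x_j>1)$ is positive exactly when $C$ lies within a member of $\mathcal S$, so its positivity identifies only the maximal members.

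Two limits separate the data from $\mathcal S$. A radial threshold must increase for $\mu$ to become a good approximation. The ratio below which one variable counts as negligible beside another must also decrease. These requirements compete, because the approximation deteriorates as that ratio falls.

Several procedures address this problem. Goix et al. (2017) count points in thickened cones and prove an error bound that contains an unquantified bias term. Chiapino et al. (2019) develop tests for the maximal groups. Simpson et al. (2020) regard a variable as negligible at level $t$ if it is below $t^\delta$. They introduce indices $\tau_C(\delta)$ for the resulting regions, identify the choice of $\delta$ as the main difficulty, and suggest stability plots for it. Nolde & Wadsworth (2022) relate these indices to limit sets. Meyer & Wintenberger (2024) use projections onto the simplex, and Butsch & Fasen-Hartmann (2026) prove consistency of related information criteria under conditions on the observed counts. Mourahib et al. (2026) consistently recover the structure within a Hüsler–Reiss forest model. Optimal rates are known for the stable tail dependence function (Drees & Huang, 1998), and for the spectral measure of a linear factor model in Wasserstein distance (Zhang et al., 2023). Those results do not cover $\mathcal S$ or $p$, which depend discontinuously on $\mu$. We know of no earlier lower bounds for either.

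In this paper we give matching positive and negative results for the nonparametric problem. Theorem 1 identifies every feature of $\mathcal S$ that can be determined consistently under each of four sets of assumptions. Theorems 2 and 3 give the smallest detectable mass, the optimal Hellinger rate and an optimal $\delta$. Theorem 4 gives the optimal Euclidean rate, which has two regimes. Theorem 5 describes what data-driven tuning can achieve, and Theorem 6 treats dimensions far larger than the sample size.

## 2. Theoretical framework

### 2.1. Multivariate regular variation

All laws considered are multivariate regularly varying, and $P$ denotes the law of $X$. In polar coordinates $x=rw$ with $r=\|x\|_1$, we have $\mu=d\,r^{-2}\mathrm dr\,H(\mathrm dw)$ and $\mu(x_i>1)=1$. For $i\in C$, define
$$\theta_{i,C}=\mu(\mathbb E_C\cap\{x_i>1\})=d\int_{\mathbb E_C}w_i\,H(\mathrm dw),\qquad\text{so that}\qquad p_C=\frac1d\sum_{i\in C}\theta_{i,C}.\tag{1}$$
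The possible structures are the collections of non-empty sets that cover $D$.

The data are $n$ independent copies of $Y$. Our estimators use only ranks, whereas our negative results hold even if $X$ itself is observed. The letter $c$ denotes a positive constant that may change between occurrences. Unless stated otherwise, it depends only on $d$ and the constants in the assumptions.

### 2.2. Hidden regular variation

The first condition is Assumption 1 of Simpson et al. (2020). Let $X^F$ be the version of $X$ with standard Fréchet margins.

**Assumption 1.** For every $C$ and $\delta\in[0,1]$ there is an index $\tau_C(\delta)$ such that, for all $y,z>0$,
$$t\mapsto \mathrm{pr}\big(X_j^F>yt,\ j\in C;\ X_j^F\le zt^\delta,\ j\notin C\big)\tag{2}$$
is regularly varying with index $-1/\tau_C(\delta)$. For some $\delta^*<1$, we have $\tau_C(\delta^*)=1$ if $C\in\mathcal S$ and $\tau_C(\delta^*)<1$ otherwise.

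The other two conditions control the two limits separately. Let $\eta,\tau\in(0,1)$ and $K\ge1$.

**Assumption 2.** For all $x\in[1,\infty]^d$,
$$\big|\mathrm{pr}(X\not\le x)-\mu(\{y:y\not\le x\})\big|\le K(\min\nolimits_jx_j)^{-1/\eta}.$$

**Assumption 3.** For all $i\ne j$ and $t\ge1$, we have $\mu(x_i>t,\ 0<x_j\le1)\le Kt^{-1/\tau}$.

Let $\mathcal P(\eta,\tau,K)$ be the class of laws satisfying Assumptions 2 and 3. It increases with each argument. Throughout,
$$\rho=\frac1\eta-1,\qquad \beta=\frac1\tau-1,\qquad \kappa=(1-\eta)(1-\tau),\qquad \lambda=\frac{1-\eta}{2-\eta}.$$
Assumption 2 is the usual second-order condition: convergence to the stable tail dependence function occurs at rate $t^{-\rho}$. Assumption 3 limits the mass that is near a lower-dimensional cone without being on it. By homogeneity, and because $K\ge1$, it is equivalent to
$$\phi_{ij}(\epsilon)=\mu(x_i>1,\ 0<x_j\le\epsilon)\le K\epsilon^\beta\qquad(\epsilon>0).\tag{3}$$
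Neither condition requires a density.

A max-stable law has $\mathrm{pr}(X\le x)=\exp\{-\mu(y\not\le x')\}$ with $1/x_j'=1/x_j+O(x_j^{-2})$, so it satisfies Assumption 2 with $\eta=1/2$. A Gaussian copula whose correlations are at most $\rho_G\in[0,1)$ satisfies it with $\eta=(1+\rho_G)/2$, by Bonferroni's inequality and the bivariate tail formula of Ledford & Tawn (1996). Logistic and asymmetric logistic models with parameter $\alpha$ satisfy Assumption 3 with $\tau=\alpha$, since $(1+t^{-1/\alpha})^\alpha-1\le t^{-1/\alpha}$. The max-mixtures simulated by Simpson et al. (2020) therefore belong to our class with $(\eta,\tau)=((1+\rho_G)/2,\alpha)$.

For $h\in(0,1]$ we shall often use the thresholds
$$t=h^{1-1/\kappa},\quad s=t^{\delta_0},\quad \delta_0=\frac{\eta}{1-\kappa}\in(0,1),\qquad\text{for which}\qquad ts^{-1/\eta}=(s/t)^\beta=h.\tag{4}$$

### 2.3. Determinable features

A feature is a function $\Phi$ of the structure. It is *determinable* over a class if there are estimators $\hat\Phi_n$ with $\mathrm{pr}\{\hat\Phi_n=\Phi(\mathcal S)\}\to1$ under each law in the class. No uniformity is required. In the next theorem, the constants $\delta^*,\eta,\tau,K$ may depend on the law.

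**Theorem 1.** *The determinable features are exactly the following.*

1. *Over all regularly varying laws, or those satisfying Assumption 3: the constant features.*
2. *Under Assumption 1: the features that depend only on whether $D\in\mathcal S$.*
3. *Under Assumption 2, or over max-stable laws: the features that depend only on the maximal members of $\mathcal S$.*
4. *Under Assumptions 2 and 3 together: all features.*

*Proof.* The estimators are given at the end of §3.1. Here we exclude all other features, by arguments of the topological kind used by Dembo & Peres (1994).

Fix a structure $\mathcal S_0$ and a non-empty $C_0\notin\mathcal S_0$, and put $\mathcal S_1=\mathcal S_0\cup\{C_0\}$. In part 2 require $C_0\ne D$. In part 3 require $C_0\subset C_1$ for some $C_1\in\mathcal S_0$. Two structures that the stated criterion does not distinguish can each be enlarged to their union by such steps. It therefore suffices to derive a contradiction from $\Phi(\mathcal S_0)\ne\Phi(\mathcal S_1)$ and consistency of $\hat\Phi_n$.

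*Parts 1 and 2.* Call $\ell:[1,\infty)\to(0,1]$ admissible if it is continuous, non-increasing and slowly varying, with $\ell(1)=1$. Let $Q_\ell$ be the equally weighted mixture of the following laws of $(R^{a_j}U_j)_{j\in D}$, where $R,U_1,\dots,U_d$ are independent and the $U_j$ are standard uniform:

* for each $B\in\mathcal S_0$, the law with $R$ standard Pareto and $a_j=1(j\in B)$;
* the law with $R$ standard Pareto and every $a_j=1/2$;
* the law with $\mathrm{pr}(R>x)=\ell(x)/x$, with $a_j=1$ on $C_0$ and $a_j=1/2$ elsewhere.

The mixture is regularly varying. Its structure is $\mathcal S_1$ if $\ell(\infty)>0$ and $\mathcal S_0$ otherwise. Appendix A shows that it satisfies Assumption 3, and also Assumption 1 when $C_0\ne D$. It shows further that the copula of $Q_{\ell'}$ is arbitrarily close in total variation to that of $Q_\ell$ whenever $\ell'$ is admissible and agrees with $\ell$ on a sufficiently long interval $[1,T]$.

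Start with $\ell_1\equiv1$ and $T_0=1$. Suppose that $\ell_k=1/k$ on $[2T_{k-1},\infty)$. Choose $n_k\ge k$ such that $\hat\Phi_{n_k}=\Phi(\mathcal S_1)$ with probability at least $3/4$ under $Q_{\ell_k}$. Then choose $T_k\ge4T_{k-1}$ such that agreement with $\ell_k$ on $[1,T_k]$ puts the copulas within total variation distance $1/(4n_k)$. Let $\ell_{k+1}$ agree with $\ell_k$ up to $T_k$, fall linearly to $1/(k+1)$ at $2T_k$, and remain constant afterwards.

The limit $\ell$ decreases to zero and satisfies $\ell(2x)/\ell(x)\to1$, so it is admissible. Under $Q_\ell$ the structure is $\mathcal S_0$, yet $\hat\Phi_{n_k}=\Phi(\mathcal S_1)$ with probability at least $1/2$ for every $k$. This contradicts consistency.

*Part 3.* It suffices to use max-stable laws. Write $1_B$ for the indicator vector of $B$, and put $u=1_{C_0}$ and $v=1_{C_1\setminus C_0}$. For $a$ in the compact metric space $\Omega=\{0,1/2,1/3,\dots\}^{\mathbb N}$, let $\sigma=\sum_{k\ge1}2^{-k}a_k$. Multiply each of the vectors
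$$1_B\ \ (B\in\mathcal S_0),\qquad 2^{-k}(u+a_kv)\ \ (k\ge1),\qquad (1+\sigma)(u+v),\qquad(1-\sigma)(u+2v)$$
by its own independent standard Fréchet variable, and take the componentwise maximum. The result is max-stable. The vectors sum to $\sum_B1_B+3(u+v)$, so the margins do not depend on $a$. The structure is $\mathcal S_1$ if some $a_k=0$ and $\mathcal S_0$ otherwise, and both cases are dense in $\Omega$.

The law is continuous in $a$ for total variation. To see this, let $a^{(j)}\to a$, and couple the first two groups of vectors by using the same Fréchet variables. The multipliers $Z_k$ in the second group satisfy $2^{-k}Z_k\to0$ almost surely. Hence all but finitely many terms in that group are dominated, uniformly in $j$, by the term involving $1_{C_1}$. For each remaining $k$, either $a_k^{(j)}=a_k$ eventually, or $a_k^{(j)}\to0$ and the $v$ component is eventually dominated. The maximum of the first two groups is therefore almost surely eventually equal to its value at $a$. The last two terms are independent of this maximum and depend on $a$ only through Fréchet scale parameters, so Scheffé's lemma applies to them.

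It follows that $a\mapsto\mathrm{pr}_a\{\hat\Phi_n=\Phi(\mathcal S_0)\}$ is continuous. Its pointwise limit is the indicator of a dense set with dense complement, and so is nowhere continuous. This contradicts Baire's theorem. ∎

Assumption 1 thus ensures that some $\delta^*$ reveals the structure, but it does not make the structure recoverable. For $d=2$, it does not allow one to decide whether a variable can be extreme alone.

### 2.4. Laws that are hard to distinguish

Our quantitative lower bounds rest on the following result, which is proved in Appendix B.

**Proposition 1.** *Let $K\ge4^{1/\eta}$.*

*(a) For all sufficiently small $m>0$ there are laws $P_0,P_1$ at total variation distance $2m^{1/\kappa}$ such that*
$$P_0\in\mathcal P(\eta,\tau',K)\ \text{ for all }\tau'\in(0,1),\qquad P_1\in\mathcal P(\eta',\tau,4^{1/\eta'})\ \text{ for all }\eta'\in(0,1).$$
*Under $P_0$, $p_{\{1\}}=m/d$, and under $P_1$, $p_{\{1\}}=0$. Under both, $\theta_{i,C}\ge m/2$ whenever $i\in C\in\mathcal S$.*

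*(b) For large $n$, the class $\mathcal P(\eta,\tau,K)$ contains two laws with $\chi^2$ divergence at most $c/n$ whose values of $p_{\{1\}}$ differ by at least $n^{-\lambda}/c$. If $\tau=\lambda$, they can be chosen to differ by at least $n^{-\lambda}(\log n)^{1-\lambda}/c$.*

We combine this with the standard two-point bounds (Tsybakov, 2009, Chapter 2). The error probabilities of any test between two laws, based on $n$ observations, sum to at least
$$\max\{(1-\mathrm{TV})^n,\ \tfrac12\exp(-n\chi^2)\}.\tag{5}$$
Consequently, for any metric, every estimator errs by at least half the distance between the two parameter values, with probability at least half of (5), under one of the laws.

## 3. Methodology

### 3.1. Counting statistics

Split the data into two parts of size $N=\lfloor n/2\rfloor$. For $1\le v\le N$, let $\hat q_j(v)$ be the $\lceil N/v\rceil$th largest value of coordinate $j$ in the first part. For $i\in C$ and $1\le s\le t\le N$, let $\hat\theta_{i,C}(t,s)$ be $t/N$ times the number of observations from the second part in the box
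$$\{x_i>\hat q_i(t);\quad x_j>\hat q_j(s),\ j\in C\setminus\{i\};\quad x_j\le\hat q_j(s),\ j\notin C\}.\tag{6}$$
These are the rectangles of Goix et al. (2017), anchored at one coordinate in order to use (1). The counts depend only on ranks, so we may analyse them on the Pareto scale.

Put $\xi_j(v)=v/\hat q_j(v)$, which is $v$ times a uniform order statistic. Beta moments and Chernoff's inequality give
$$E\{\xi_j(v)-1\}^2\le3v/N,\qquad \mathrm{pr}\{\xi_j(v)\notin[1/2,2]\}\le2e^{-N/(6v)}.\tag{7}$$
In each argument below, $G$ is the event that $\xi_j(v)\in[1/2,2]$ for every $j$ and every threshold $v$ in use. Let $\bar\theta_{i,C}(t,s)$ be the conditional mean of $\hat\theta_{i,C}(t,s)$ given the first part, and define
$$g(\epsilon)=\mu(x_i>1;\ x_j>\epsilon,\ j\in C\setminus\{i\};\ x_j\le\epsilon,\ j\notin C).$$

**Lemma 1.** *Let $P\in\mathcal P(\eta,\tau,K)$ and $\zeta=|\xi_i(t)-1|+\sum_j|\xi_j(s)-1|$. Then $|g(\epsilon)-\theta_{i,C}|\le c\epsilon^\beta$, and on $G$,*
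$$|\bar\theta_{i,C}(t,s)-\xi_i(t)g(s/t)|\le c\{ts^{-1/\eta}+\zeta(s/t)^\beta\},\tag{8}$$
$$|\bar\theta_{i,C}(t,s)-\xi_i(t)\theta_{i,C}|\le c\{ts^{-1/\eta}+(s/t)^\beta\}.\tag{9}$$

*Proof.* The sets defining $g(\epsilon)$ and $\theta_{i,C}$ differ only where $x_i>1$ and $0<x_j\le\epsilon$ for some $j\ne i$. The first claim therefore follows from (3).

Let $A$ be a product of intervals, open at their positive lower endpoints and closed at their finite upper ones. Suppose that $A$ excludes the origin and that all its non-zero endpoints are at least $b\ge1$. Its indicator is a signed sum of at most $2^d$ functions $1(x\le y)$. Evaluation at the origin shows that the signs sum to zero, so we may pass to complements. Assumption 2 gives
$$|P(A)-\mu(A)|\le2^dKb^{-1/\eta}.\tag{10}$$
For the box (6), this contributes the first term in (8).

Next,
$$\phi_{ij}(y)=d\int_{w_j>0}(w_i-w_j/y)_+\,H(\mathrm dw).$$
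This function is locally Lipschitz on $(0,\infty)$, and almost everywhere
$$0\le\phi_{ij}'(y)\le\frac dy\int_{0<w_j<yw_i}w_i\,H(\mathrm dw)\le\frac2y\phi_{ij}(2y)\le cy^{\beta-1}.\tag{11}$$
By homogeneity, $t$ times the $\mu$-measure of (6) equals $\xi_i(t)$ times the expression for $g(s/t)$, with its $j$th threshold multiplied by $\xi_i(t)/\xi_j(s)$. On $G$ this ratio lies in $[1/4,4]$ and is within $2\zeta$ of one. Changing the thresholds one at a time and using (11) proves (8). Since $\zeta\le d+1$ on $G$, (9) follows. ∎

*Completion of the proof of Theorem 1.* Take $t=N^{1/2}$, so that $\mathrm{pr}(G)\to1$. Choose $i\in C$ and put $\hat\chi_C=\sum_{B\supseteq C}\hat\theta_{i,B}(t,t)$. On $G$, its conditional variance is at most $2t/N$, and its conditional mean lies between $t\,\mathrm{pr}(\min_CX_j>2t)$ and $t\,\mathrm{pr}(\min_CX_j>t/2)$. The lower bound tends to $\chi_C/2$. If $\chi_C=0$, the upper bound is $O(t^{-a})$ for some $a>0$ under Assumption 2, and also under Assumption 1 when $C=D$. By the inequalities of Markov and Chebyshev, comparing $\hat\chi_C$ with $1/\log n$ decides consistently whether $\chi_C>0$. This proves parts 2 and 3.

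For part 4, take $s=t/\log n$. The right-hand side of (9) is then $o(1/\log\log n)$, whatever the constants. By the same inequalities, the collection of sets $C$ with $\max_{i\in C}\hat\theta_{i,C}(t,s)>1/\log\log n$ equals $\mathcal S$ with probability tending to one. ∎

### 3.2. Method A: one pair of thresholds

Write $\mathcal P=\mathcal P(\eta,\tau,K)$, and let $\mathcal P_\gamma$ be the subclass in which $p_C\ge\gamma$ for all $C\in\mathcal S$. The loss used by Simpson et al. (2020) is the Hellinger distance $\mathrm{HD}(p,p')=2^{-1/2}\|p^{1/2}-p'^{1/2}\|_2$.

**Theorem 2.** *Let $K\ge4^{1/\eta}$. For $n\ge c$ and $0<\gamma\le1/c$,*
$$\tfrac12\exp(-cn\gamma^{1/\kappa})\le\inf_{\hat{\mathcal S}}\sup_{\mathcal P_\gamma}\mathrm{pr}(\hat{\mathcal S}\ne\mathcal S)\le c\exp(-n\gamma^{1/\kappa}/c).$$
*Moreover,*
$$\inf_{\hat p}\sup_{\mathcal P}E\,\mathrm{HD}(\hat p,p)\asymp n^{-\kappa/2}.$$

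In particular, uniformly consistent recovery of $\mathcal S$ is possible if and only if $\gamma\, n^{(1-\eta)(1-\tau)}\to\infty$.

*Proof.* For the lower bounds, apply (5) to Proposition 1(a), with $m=2d\gamma$ and $m=n^{-\kappa}$ respectively. In the second case, the two mass vectors are at Hellinger distance at least $\{m/(2d)\}^{1/2}$.

For the upper bounds, use the thresholds (4). By (9), there is a constant $c_0\ge1$ such that
$$|\bar\theta_{i,C}-\xi_i(t)\theta_{i,C}|\le c_0h\quad\text{on }G.\tag{12}$$

To recover the structure, take $h=\gamma/(16c_0)$ and
$$\hat{\mathcal S}=\{C:\max_{i\in C}\hat\theta_{i,C}(t,s)\ge\gamma/8\}.$$
We may assume $t\le N$, since otherwise $n\gamma^{1/\kappa}$ is bounded and the claim is trivial. Work on $G$. If $C\notin\mathcal S$, every $\bar\theta_{i,C}$ is at most $\gamma/16$. If $C\in\mathcal S$, then (1) and (12) give $\bar\theta_{i,C}\ge\gamma/4$ for some $i$. The counts are conditionally binomial, so Chernoff's inequality and (7) bound the error probability by
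$$d2^de^{-N\gamma/(48t)}+4de^{-N/(6t)}.$$
Since $N\gamma/t\asymp n\gamma^{1/\kappa}$, the first claim follows.

To estimate the masses, take $h=N^{-\kappa}$, which gives $t=N^{1-\kappa}$ and $s=N^\eta$. Suppress the indices $i,C$. The conditional variance of $\hat\theta$ is at most $h\bar\theta$, so $(\hat\theta^{1/2}-\bar\theta^{1/2})^2$ has conditional mean at most $h$. On $G$, (12) gives
$$(\bar\theta^{1/2}-\theta^{1/2})^2\le2c_0h+2\{\xi_i(t)-1\}^2.$$
Hence $E\{(\hat\theta^{1/2}-\theta^{1/2})^21_G\}\le ch$ by (7).

Put $\tilde p_C=d^{-1}\sum_{i\in C}\hat\theta_{i,C}$. By (1) and the Euclidean triangle inequality, $E(\|\tilde p^{1/2}-p^{1/2}\|_2^21_G)\le ch$. Normalize $\tilde p$ to obtain $\hat p$, taking any probability vector if $\tilde p=0$. Then $\hat p^{1/2}$ is a nearest unit vector to $\tilde p^{1/2}$, so normalization at most doubles the error. Finally, $\mathrm{pr}(G^c)\le4d\exp(-N^\kappa/6)$ is negligible. ∎

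### 3.3. The optimal value of $\delta$

Theorem 2 extends to general descriptions of the error when thresholds grow at different rates. Let $\Lambda:[0,1]\to[0,\infty)$ be Lipschitz and non-decreasing, with $\Lambda(\delta)/\delta$ non-increasing and $\Lambda(0)\le1<\Lambda(1)$. Define $\psi(t,t^\delta)=t^{-\Lambda(\delta)}$ for $t\ge1$, and consider the condition
$$|\mathrm{pr}(X_B>x)-\mu(\{y:y_B>x\})|\le K\psi(\max\nolimits_jx_j,\min\nolimits_jx_j)\tag{13}$$
for all non-empty $B\subseteq D$ and $x\in[1,\infty)^B$. Up to the value of $K$, Assumption 2 is the case $\Lambda(\delta)=\delta/\eta$.

**Theorem 3.** *Replace Assumption 2 by (13), with $K$ sufficiently large. Then Theorem 2 holds with*
$$1-\kappa=\min_{0<\delta<1}\max\Big\{\frac1{\Lambda(\delta)},\ \frac{\tau}{1+\tau\delta-\delta}\Big\}.$$
*Method A attains the bounds with $s=t^{\delta_0}$, where $\delta_0$ solves $\Lambda(\delta_0)=1+\beta(1-\delta_0)$.*

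*Proof.* The solution $\delta_0$ is unique and lies in $(0,1)$, and $1-\kappa=1/\Lambda(\delta_0)$. With $t=h^{1-1/\kappa}$ and $s=t^{\delta_0}$, we have $t\psi(t,s)=(s/t)^\beta=h$.

The function $\psi$ is non-increasing in each argument. Also $\log\psi$ is Lipschitz in $(\log t,\log s)$, so changing the arguments by bounded factors changes $\psi$ by a bounded factor. Expanding (6) by inclusion–exclusion therefore gives (9) with $\psi(t,s)$ in place of $s^{-1/\eta}$. Thus (12) holds, and the upper bounds follow as before. The end of Appendix B shows that the laws of Proposition 1(a), built with these thresholds, satisfy (13). This gives the lower bounds. ∎

The second term in the maximum is the index $\tau_1(\delta)$ that Simpson et al. (2020) calculate for a logistic model with parameter $\tau$. Theorem 3 makes their trade-off between small and large $\delta$ exact.

### 3.4. Method B: a sequence of thresholds

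For Euclidean error, balancing the bias bound (9) against the standard deviation $(t/N)^{1/2}$ yields the rate $n^{-\kappa/(1+\kappa)}$. This rate is never optimal. Very high thresholds are needed only for the small amount of mass near the boundaries of the cones, and the remainder can be estimated at lower thresholds. We exploit this through a telescoping sum, an idea taken from multilevel Monte Carlo (Giles, 2008).

**Theorem 4.** *Let $K\ge4^{1/\eta}$. Then*
$$\inf_{\hat p}\sup_{\mathcal P(\eta,\tau,K)}E\|\hat p-p\|_2\asymp r_n=\begin{cases}n^{-\lambda},&\tau<\lambda,\\ n^{-\lambda}(\log n)^{1-\lambda},&\tau=\lambda,\\ n^{-\kappa},&\tau>\lambda.\end{cases}$$

Since $\lambda=\rho/(2\rho+1)$, the first case is the rate of Drees & Huang (1998). In that regime the masses can be estimated as quickly as the stable tail dependence function, despite their discontinuity in $\mu$.

*Proof.* The lower bounds follow from (5) and Proposition 1, with $m=n^{-\kappa}$ in part (a).

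*Construction.* Put $\omega=1+1/\rho$. Then $1/\lambda=1+\omega$ and $1/\kappa=\omega(1+1/\beta)$, and the three cases are $\beta>\omega$, $\beta=\omega$ and $\beta<\omega$. Let $L=\lfloor\beta^{-1}\log_2(1/r_n)\rfloor$ and $a=\min(1,\rho|\beta-\omega|/2)$. For $0\le l\le L$, set
$$h_l=\begin{cases}r_n2^{-al},&\beta>\omega,\\ r_n/(L+1),&\beta=\omega,\\ r_n2^{-a(L-l)},&\beta<\omega,\end{cases}\qquad s_l=(2^l/h_l)^{1/\rho},\qquad t_l=2^ls_l.$$
For large $n$, these choices give
$$t_ls_l^{-1/\eta}=h_l\le2^{-l\beta},\qquad \sum_lh_l\le cr_n,\qquad 2^{-L\beta}\asymp r_n,\qquad t_{l+1}\ge2t_l.$$
Furthermore,
$$W=\frac1N\sum_l2^{-l\beta}t_l=\frac1N\sum_l2^{l(\omega-\beta)}h_l^{-1/\rho}\le cr_n^2.\tag{14}$$
Indeed, in the three cases the last sum is at most a constant times $r_n^{-1/\rho}$, $(L+1)^\omega r_n^{-1/\rho}$ and $r_n^{2-1/\kappa}$ respectively, and each of these is $O(nr_n^2)$. The term $l=L$ in (14) gives $t_L\le cNr_n$. All thresholds are therefore at most $N$ for large $n$, and $\mathrm{pr}(G^c)=o(r_n^2)$ by (7).

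Suppressing $i,C$, define
$$\check\theta=\hat\theta(t_0,s_0)+\sum_{l=1}^L\{\hat\theta(t_l,s_l)-\hat\theta(t_l,2s_l)\}.$$

*Conditional mean.* Let $\zeta_l$ be the sum of $|\xi_j(v)-1|$ over all $j$ and the thresholds $v$ used at level $l$. By (7), $E\zeta_l^2\le ct_l/N$. On $G$, Lemma 1 shows that the first term of $\check\theta$ has conditional mean $g(1)+O(h_0+\zeta_0)$. The $l$th difference has conditional mean
$$\xi_i(t_l)\{g(2^{-l})-g(2^{1-l})\}+O(h_l+\zeta_l2^{-l\beta}).$$
The expression in braces is $O(2^{-l\beta})$, so $\xi_i(t_l)$ may be replaced by one without changing the order of the remainder. The sum then telescopes to $g(2^{-L})=\theta+O(r_n)$. The conditional bias is thus $O(r_n+\sum_l\zeta_l2^{-l\beta})$. By the Cauchy–Schwarz inequality,
$$E\Big(\sum_l\zeta_l2^{-l\beta}\Big)^2\le c\sum_l2^{-l\beta}E\zeta_l^2\le cW.$$

*Conditional variance.* The estimator is the average of a function $f$ over the second part of the data. We have $|f|\le\sum_lt_l1_{A_l}$, where $A_0=\{x_i>\hat q_i(t_0)\}$ and
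$$A_l=\bigcup_{j\ne i}\{x_i>\hat q_i(t_l),\ \hat q_j(s_l)<x_j\le\hat q_j(2s_l)\}\qquad(l\ge1).$$
On $G$, (3) and (10) give $P(A_l)\le c2^{-l\beta}/t_l$. Since $t_{l+1}\ge2t_l$, we have $f^2\le4\sum_lt_l^21_{A_l}$. The conditional variance is therefore at most $cW$.

Together these bounds give $E\{(\check\theta-\theta)^21_G\}\le cr_n^2$. Form the vector $(d^{-1}\sum_{i\in C}\check\theta_{i,C})_C$ and let $\hat p$ be its Euclidean projection onto the simplex. Projection cannot increase the error, and it makes the loss bounded on $G^c$. ∎

## 4. Tuning parameter selection

The estimators of $p$ in Theorems 2 and 4 require $\vartheta=(\eta,\tau)$, though not $K$. We now ask what can be achieved without this knowledge.

Let the loss $\mathcal L$ be Hellinger or Euclidean distance. The corresponding minimax exponent is $r^*(\vartheta)=\kappa/2$ or $r^*(\vartheta)=\min(\kappa,\lambda)$. Let $\Theta$ be any subset of $(0,1)^2$. A function $r:\Theta\to(0,\infty)$ is *attainable* if a single sequence of estimators satisfies
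$$\sup_{\mathcal P(\vartheta,K)}\mathrm{pr}\{\mathcal L(\hat p,p)>n^{-q}\}\to0$$
for all $\vartheta\in\Theta$, $K\ge1$ and $q<r(\vartheta)$. Write $\vee$ for the componentwise maximum.

**Theorem 5.** *A function $r$ is attainable if and only if*
$$\min\{r(\vartheta),r(\vartheta')\}\le r^*(\vartheta\vee\vartheta')\qquad\text{for all }\vartheta,\vartheta'\in\Theta.\tag{15}$$
*In particular, the minimax Hellinger exponent is attainable throughout $\Theta$ if and only if $\Theta$ is totally ordered componentwise.*

*Proof.* For necessity, apply Proposition 1(a) with $(\eta,\tau)=\vartheta\vee\vartheta'$ and $m=n^{-\kappa}$. For large $K$, $P_0$ belongs to the class of whichever parameter has first coordinate $\eta$. Likewise $P_1$ belongs to the class of whichever has second coordinate $\tau$. By (5), the left-hand side of (15) is at most $\kappa/2$ for Hellinger loss and at most $\kappa$ for Euclidean loss. Proposition 1(b), applied to the parameter with first coordinate $\eta$, supplies the further Euclidean bound $\lambda$.

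For sufficiency we use the selection principle of Lepski (1990). Enumerate as $q_1,q_2,\dots$ the positive rationals $q$ for which $\{\vartheta:r(\vartheta)\ge q\}$ is non-empty. Let $\vartheta_k$ be the componentwise supremum of this set for $q=q_k$. The function $r^*$ extends continuously to $(0,1]^2$, with value zero when either coordinate is one. Applying (15) along two sequences that approach the two coordinate suprema gives $r^*(\vartheta_k)\ge q_k$. In particular, $\vartheta_k\in(0,1)^2$.

Theorems 2 and 4 now provide estimators $\hat p_k$ with
$$\sup_{\mathcal P(\vartheta_k,K)}E\,\mathcal L(\hat p_k,p)\le c_k(K)n^{-q_k}\log n\qquad(n\ge2),$$
where we may take $c_k(K)$ to be non-decreasing in $K$. Choose integers $M_n\to\infty$ so slowly that $\sum_{k\le M_n}c_k(M_n)=o(\log n)$. Let $B_k$ be the closed ball in the simplex with centre $\hat p_k$ and radius $n^{-q_k}(\log n)^2$. Take the largest $q\in\{q_1,\dots,q_{M_n}\}$ for which
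$$\bigcap\{B_k:k\le M_n,\ q_k\le q\}$$
is non-empty, and let $\hat p$ be the lexicographically smallest point of that intersection.

Fix $\vartheta\in\Theta$, $K$ and $q_j<r(\vartheta)$. If $q_k\le q_j$, then $\mathcal P(\vartheta,K)\subseteq\mathcal P(\vartheta_k,K)$. By Markov's inequality, all the balls with $k\le M_n$ and $q_k\le q_j$ contain $p$ with probability tending to one, uniformly over $\mathcal P(\vartheta,K)$. On this event, once $M_n\ge j$, both $p$ and $\hat p$ lie in $B_j$. Thus $\mathcal L(\hat p,p)\le2n^{-q_j}(\log n)^2$, which proves attainability.

The final assertion follows because $\kappa$ is strictly decreasing in each coordinate. ∎

Polynomial costs of adaptation between non-nested classes are known in other settings (Cai & Low, 2005). Here the cost is severe at ordinary parameter values. Two simulation settings of Simpson et al. (2020) correspond to $(\eta,\tau)=(1/2,3/4)$ and $(7/8,1/4)$, for which $\kappa=1/8$ and $3/32$. Their componentwise maximum has $\kappa=1/32$. Every estimator therefore achieves at most one third of the optimal exponent over at least one of the two classes. This includes any estimator tuned by stability plots, cross-validation or an information criterion.

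By contrast, the parameters sharing a given value of $\delta_0$ in (4) lie on the increasing curve
$$\tau=\frac{\eta}{1-\eta}\cdot\frac{1-\delta_0}{\delta_0}.$$
Once $\delta_0$ is known, the remaining tuning can be left to the data with no loss of exponent.

## 5. High dimensions

The dimension has only a logarithmic effect when the groups have bounded overlap. Fix an integer $\Delta\ge2$, and let $\mathcal H_\gamma$ consist of the $d$-dimensional laws such that:

* every subvector of dimension between $2$ and $\Delta+1$ has its law in $\mathcal P(\eta,\tau,K)$;
* each variable belongs to at most $\Delta$ members of $\mathcal S$;
* $\theta_{i,C}\ge\gamma$ whenever $i\in C\in\mathcal S$.

The groups may be nested and of any size. In this section $c$ depends on $\Delta,\eta,\tau,K$, but not on $d$.

**Theorem 6.** *Let $n\ge c$ and $0<\gamma\le1/c$. There is an estimator, computable in $O(d^2n)$ operations, with*
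$$\sup_{\mathcal H_\gamma}\mathrm{pr}(\hat{\mathcal S}\ne\mathcal S)\le cd^{\Delta+1}\exp(-n\gamma^{1/\kappa}/c).$$
*Conversely, suppose that $\eta\ge1/2$, $K$ is sufficiently large and $n\gamma^{1/\kappa}\le(\log d)/c$. Then every estimator has error probability at least $1-\exp(-d^{1/2}/6)$ under some law in $\mathcal H_\gamma$.*

*Proof.* The exponent measure of $X_A$ is the projection of $\mu$. Its structure therefore consists of the non-empty sets $C\cap A$ with $C\in\mathcal S$, and each has mass at least $\gamma/|A|$. By Theorem 2 and a union bound, Method A recovers this structure for every $A$ with $|A|\le\Delta+1$, outside an event of the stated probability.

The reconstruction uses the separation argument of Bondy (1972). For each $i$, start with $A=\{i\}$. Add an index to $A$ whenever this increases the number of distinct traces $C\cap A$ with $i\in C\in\mathcal S$. There are at most $\Delta$ such traces, so the process stops with $|A|\le\Delta$. At that point distinct members containing $i$ have distinct traces, since otherwise an index in their symmetric difference could be added. Their traces on $A\cup\{j\}$ then reveal which of them contain $j$. The procedure is aborted if the estimates are incompatible with these steps. It examines at most $\Delta d^2$ subvectors, each in $O(n)$ operations.

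For the converse, take $\lfloor d/2\rfloor$ independent pairs, with one further independent variable if $d$ is odd. Give each pair one of the two bivariate laws of Proposition 1(a), with $m=2\gamma$. For a subvector of dimension at most $\Delta+1$, Bonferroni's inequality adds at most $(\Delta+1)^2(\min_jx_j)^{-2}$ to the errors of the separate pairs in Assumption 2. All these laws therefore belong to $\mathcal H_\gamma$.

Choose the laws of the pairs independently and uniformly. Recovering $\mathcal S$ identifies every choice, and the posterior factorizes over pairs. By (5), the probability of success is at most
$$\{1-\tfrac12(1-2m^{1/\kappa})^n\}^{\lfloor d/2\rfloor}.$$
Under the stated conditions $(1-2m^{1/\kappa})^n\ge d^{-1/2}$, and the result follows. ∎

For $\eta\ge1/2$, the threshold for exact recovery is thus $\gamma\asymp\{(\log d)/n\}^{(1-\eta)(1-\tau)}$. Like the preceding results, this is a worst-case statement for independent observations. Parametric restrictions can give faster rates, and we have not optimized the constants.

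## Appendix

### A. Calculation of $\tau_C(\delta)$ for the laws $Q_\ell$

The margins of $Q_\ell$ have positive densities on $(0,\infty)$, and survival functions asymptotic to $c_j/x$ with $c_j>0$. The thresholds in (2) therefore become $y_j(t)\sim y_jt$ and $z_j(t)\sim z_jt^\delta$ on the original scale, with $y_j,z_j>0$. This includes the case $\delta=0$.

Consider one mixture component and put $a=\min_{j\in C}a_j$. If $a=0$, its contribution to (2) is eventually zero. Otherwise, given $R=rt^{1/a}$, the probability is
$$\prod_{j\in C}\{1-y_j(t)r^{-a_j}t^{-a_j/a}\}_+\prod_{j\notin C}\min\{1,z_j(t)r^{-a_j}t^{-a_j/a}\}.$$
For large $t$, this vanishes for $r$ below some fixed $r_0>0$. Put $b=\sum_{j\notin C}(a_j/a-\delta)_+$. After multiplication by $t^b$, the expression converges boundedly and locally uniformly on $[r_0,\infty)$ to a continuous function that is positive for large $r$. The measures $\mathrm{pr}(R/t^{1/a}\in\cdot)/\mathrm{pr}(R>t^{1/a})$ converge weakly there to $r^{-2}\mathrm dr$. The contribution is thus asymptotic to a positive multiple of $t^{-b}\mathrm{pr}(R>t^{1/a})$, and has index $-(1/a+b)$ for all $y,z$.

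The component with every $a_j=1/2$ always contributes. Hence (2) is regularly varying, with the largest of the component indices. A component has index $-1$ exactly when $a_j=1$ on $C$ and $a_j\le\delta$ off $C$, and otherwise its index is smaller. If $C_0\ne D$, the sets with $\tau_C(\delta)=1$ are therefore those in $\mathcal S_0$ for $\delta<1/2$, and those in $\mathcal S_1$ for $1/2\le\delta<1$. Assumption 1 holds with $\delta^*=3/4$ if $\ell(\infty)>0$, and with $\delta^*=1/4$ otherwise.

Up to coordinate scaling, the exponent measure is a weighted sum of the measures $\int_0^\infty\mathrm{pr}\{r(U_j1(j\in B))_j\in\cdot\}r^{-2}\mathrm dr$. Each gives $\{x_i>t,\ 0<x_j\le1\}$ mass at most $\int_t^\infty r^{-3}\mathrm dr$. So Assumption 3 holds with $\tau=1/2$.

Finally, let $\ell'=\ell$ on $[1,T]$. The conditional joint and marginal densities given $R$ are bounded by one, and $\mathrm{pr}(R>T)\le1/T$. Hence the joint densities, marginal densities and marginal distribution functions of $Q_{\ell'}$ and $Q_\ell$ differ uniformly by at most $1/T$. The densities of $Q_\ell$ are continuous off the hyperplanes $y_j=1$, and its marginal densities are positive. Along any sequence with $T\to\infty$, the quantile functions therefore converge, and the copula densities converge almost everywhere. Scheffé's lemma gives convergence in total variation.

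### B. Proof of Proposition 1

It suffices to treat $d=2$. For larger $d$, set $X_3=\dots=X_d=X_2$. This preserves Assumptions 2 and 3, condition (13), and the non-zero values of $\theta_{i,C}$, and it gives $p_{\{1\}}=\theta_{1,\{1\}}/d$.

*A family with exact Pareto margins.* Let $\pi$ be the measure $x^{-2}\mathrm dx$ on $(4,\infty)$, and let $Q$ be the standard Pareto law conditioned on $[1,4]$. Let $\nu$ be a measure on $(4,\infty)^2$ with margins $\nu_1,\nu_2\le\pi$ and total mass $|\nu|$. Then
$$P_\nu=\nu+(\pi-\nu_1)\otimes Q+Q\otimes(\pi-\nu_2)+(\tfrac12+|\nu|)\,Q\otimes Q\tag{16}$$
is a probability measure. Both its margins equal $\pi+3Q/4$, the standard Pareto law.

Let $\sigma(\epsilon,s)$ be the image of $x^{-2}\mathrm dx$ on $(s/\epsilon,\infty)$ under $x\mapsto(x,\epsilon x)$. Its mass is $\epsilon/s$, and its second margin is $\epsilon y^{-2}\mathrm dy$ on $(s,\infty)$. We use finite sums
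$$\nu=\sum_l\{w_l\sigma(\epsilon_l,4)-h_l\sigma(\epsilon_l,s_l)\},\tag{17}$$
with $0<\epsilon_l\le1$, $0\le h_l\le w_l$, $\sum_lw_l\le1$ and $s_l\ge4$. The exponent measure of $P_\nu$ has weight $w_l-h_l$ on the ray of slope $\epsilon_l$, and
$$\theta_{1,\{1\}}=1-\sum_l(w_l-h_l),\qquad \theta_{2,\{2\}}=1-\sum_l(w_l-h_l)\epsilon_l.$$
For $y\le1$,
$$\phi_{21}(y)=0,\qquad\phi_{12}(y)\le\sum_{l:\epsilon_l<y}(w_l-h_l).\tag{18}$$

Because the margins are exact, the error in Assumption 2 equals $\mathcal E(x)=|\mathrm{pr}(X>x)-\mu(\{y:y>x\})|$. If $\min_jx_j<4$, then $\mathcal E(x)\le1/\max_jx_j\le1$. This satisfies Assumption 2 for every $\eta'$, with constant $4^{1/\eta'}$. If $\min_jx_j\ge4$, then
$$\mathcal E(x)\le x_2^{-1}\sum_{l:s_l>x_2}h_l\epsilon_l.\tag{19}$$

*Part (a).* Take $t,s$ from (4) with $h=m$, and put $\epsilon=s/t$. For small $m$ we have $s\ge4$ and $m,\epsilon\le1/2$. Let $P_1$ and $P_0$ correspond to
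$$\nu^{(1)}=(1-m)\sigma(1,4)+m\sigma(\epsilon,4),\qquad\nu^{(0)}=\nu^{(1)}-m\sigma(\epsilon,s).$$
For $P_1$, the bound (19) is zero, and (18) gives Assumption 3 because $m=\epsilon^\beta$. For $P_0$, the bounds in (18) are zero, and (19) is at most $x_2^{-1/\eta}$ because $m\epsilon=s^{-\rho}$.

Under $P_1$, $\theta_{1,\{1\}}=0$ and $\theta_{2,\{2\}}=m(1-\epsilon)$. Under $P_0$, both equal $m$. In either case $\theta_{i,\{1,2\}}\ge1-m$. Passing from $P_1$ to $P_0$ removes mass $m/t$ from each of the first and last terms of (16), and adds it to each middle term. The total variation distance is therefore $2m/t=2m^{1/\kappa}$.

*Part (b).* Take $L=0$ if $\tau\ne\lambda$, and $L=\lfloor\lambda(\log_2n)/(2\beta)\rfloor$ if $\tau=\lambda$. Put $h=\{n(L+1)\}^{-\lambda}$ and, for $0\le l\le L$,
$$\epsilon_l=2^{-l},\qquad w_l=\tfrac12(1-2^{-\beta})2^{-l\beta},\qquad s_l=(2^l/h)^{1/\rho},\qquad t_l=2^ls_l.$$
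For large $n$, $h\le w_L$ and $s_0\ge4$. Let $P$ and $P'$ be given by (17) with $h_l\equiv0$ and $h_l\equiv h$ respectively. Both satisfy Assumption 3 by (18). The terms $h\epsilon_l=s_l^{-\rho}$ decrease with ratio $1/2$, so (19) is at most $2x_2^{-1/\eta}$, and both satisfy Assumption 2. Their values of $\theta_{1,\{1\}}$ differ by $(L+1)h=n^{-\lambda}(L+1)^{1-\lambda}$.

The four terms of (16) are concentrated on disjoint sets, and under $P$ we have $\pi-\nu_j\ge\pi/2$. Their contributions to $\chi^2(P',P)$ are therefore at most
$$\sum_l\frac{h^2}{w_lt_l},\qquad \sum_{l,k}\frac{2h^2}{\max(t_l,t_k)},\qquad \sum_{l,k}\frac{2h^2\,2^{-l-k}}{\max(s_l,s_k)},\qquad 2h^2\Big(\sum_l\frac1{t_l}\Big)^2.$$
Since $t_0\ge4$ and $t_{l+1}\ge2t_l$, each of the last three is at most $8h^2\sum_l1/t_l$. With $\omega=1+1/\rho$, it follows that
$$\chi^2(P',P)\le ch^{1/\lambda}\sum_{l=0}^L2^{l(\beta-\omega)}=c(L+1)h^{1/\lambda}=c/n,$$
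because either $L=0$ or $\beta=\omega$. ∎

*Verification of (13).* Build the laws of part (a) with the thresholds of Theorem 3. If $\min_jx_j<4$, then
$$\mathcal E(x)\le1/\max\nolimits_jx_j\le\psi(\max\nolimits_jx_j,1)\le c\,\psi(\max\nolimits_jx_j,\min\nolimits_jx_j).$$
Otherwise the error is zero under $P_1$. Under $P_0$ it is $m(1/z-1/t)_+$, where $z=\max(x_1,x_2/\epsilon)$. If $z<t$, then $1\le\epsilon z\le z^{\delta_0}$. Since $m=t^{1-\Lambda(\delta_0)}$, monotonicity gives
$$m/z\le z^{-\Lambda(\delta_0)}\le\psi(z,\epsilon z)\le\psi(\max\nolimits_jx_j,\min\nolimits_jx_j),$$
as required.
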